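\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{\textbf{Solving geodesic compatibility:\\ goldfish systems and rigidity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Piensuk and Yoo-Kong expressed the involution of Hamiltonians quadratic in $e^{p_i/2}$ as a \emph{geodesic compatibility} condition on their metrics, and tested it on the first two goldfish metrics. We find all local solutions for $N$ metrics in $N$ degrees of freedom in two opposite regimes: diagonal metrics, and, for $N\ge4$, metrics in general position at one point. For $N\ge4$ we also prove that the goldfish interactions are the only nonzero pair interactions with a second compatible metric. For canonical momenta the same method gives a rigidity theorem: an integrable geodesic flow in dimension $N\ge4$, whose commuting polynomial integrals are in general position at one point, has a flat metric near that point. Both general position theorems fail for $N=3$.
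\end{abstract}

\section{Introduction}
Multidimensional consistency of a Hamiltonian hierarchy means that its flows commute, so that a single solution can depend on all the time variables at once. When the Hamiltonians are quadratic forms, consistency is a system of differential equations for their coefficients. One may then ask which families of metrics solve this system.

Calogero's goldfish (GF) systems \cite{Cal} give a natural example. Their equations of motion are geodesic equations of an affine connection, which is flat in the rational case \cite{ABHL} and non-metric in the hyperbolic case \cite{Gal}. Their hierarchies are known to be in involution \cite{Sur,Ley}. Piensuk and Yoo-Kong \cite{PY} wrote these Hamiltonians as quadratic forms in $\pi_i=e^{p_i/2}$, derived the compatibility condition for two such forms, and checked it for the first two members of each hierarchy. They also interpreted its version for canonical momenta through parallel transport. They did not determine the solutions of either condition.

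For canonical momenta, the classification problem goes back to St\"ackel and Eisenhart \cite{Eis}. Simultaneously diagonalisable integrals come from the St\"ackel construction \cite{KM,AM}. The strongest classification we know is the recent one of Bolsinov, Konyaev and Matveev \cite{BKM}, which covers nondegenerate systems whose Killing $(1,1)$-tensors commute as matrices. For $N\ge3$, a generic $N$-tuple of quadratic forms satisfies neither assumption. Non-commuting examples do exist: in genus two, the conics of the Hitchin system even have a varying modulus \cite{Hit}. It is also known that a generic \emph{metric} has no nontrivial polynomial integrals \cite{KrM}. Our question is different: we assume that the integrals exist, and ask only that their values at one point be algebraically generic.

In this paper we settle that generic case in every dimension $N\ge4$, for exponential and for canonical momenta. Section~\ref{s2} defines general position, recalls the GF models and proves an algebraic lemma. Section~\ref{s3} solves the condition of \cite{PY} for diagonal metrics (Theorem~\ref{t1}) and for metrics in general position (Theorem~\ref{t2}), and characterises the GF models (Theorem~\ref{t3}). Section~\ref{s4} proves flatness for canonical momenta and integrals of any degrees at least two (Theorem~\ref{t4}). Section~\ref{s5} summarises the results and what remains open.

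\section{Preliminaries}\label{s2}
\subsection{Integrable geodesic flows and general position}
We work on an open box in $\mathbb R^N$, with smooth real coefficients, and write $\partial_k=\partial/\partial q^k$. All sums are written out. As in \cite{PY}, the symmetric coefficient matrix of a quadratic Hamiltonian is called a metric; it may be degenerate. For $\HH_l=\sum g_l^{ij}(q)\pi_i\pi_j$, the equation $\{\HH_l,\HH_s\}=0$ is the \emph{geodesic compatibility} condition
\begin{equation}\label{GC}
\sum_{i,j,n,k}\left(\partial_kg_l^{ij}\,g_s^{nk}-\partial_kg_s^{ij}\,g_l^{nk}\right)\pi_i\pi_j\pi_n\pi_k=0 .
\end{equation}
It holds for all positive $\pi$, so it is a polynomial identity in $\pi$.

More generally, let $\HH_1,\dots,\HH_N$ be homogeneous polynomials of degrees $d_l\ge2$ in $y$, where $y$ is either $\pi$ or $p$. Put
\[
A_{lk}=\frac{\partial\HH_l}{\partial y_k},\qquad X_{lk}=\partial_k\HH_l,\qquad J=\det A,\qquad \Pi=\diag(\pi_1,\dots,\pi_N),
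\]
and let $\hat A$ be the adjugate of $A$. The Hamiltonians are in involution exactly when
\begin{equation}\label{sym}
X\Pi A^T\ \text{is symmetric}\quad(y=\pi),\qquad\qquad XA^T\ \text{is symmetric}\quad(y=p).
\end{equation}

\begin{definition}
Let $N\ge3$. The Hamiltonians are in \emph{general position} at $q$ if $J(q,\cdot)\not\equiv0$ and the set
\[
\{y\in\mathbb{CP}^{N-1}:\rank A(q,y)\le N-2\}
\]
has codimension at least $4$ (for $N\le4$, is empty). Quadratic forms in $\pi$ are in \emph{strong general position} if, in addition, no $\pi_k$ divides $J$, and the restrictions of $\hat A_{11},\dots,\hat A_{1N}$ to $\pi_1=0$ have no common factor.
\end{definition}

These conditions involve no derivatives in $q$. Each defines a nonempty Zariski open set of $N$-tuples of polynomials. Indeed, for fixed $y\ne0$ the linear map sending a tuple to $A(y)$ is onto, and the matrices of rank at most $N-2$ have codimension $4$. So the pairs (tuple, $y$) with $\rank A(y)\le N-2$ have codimension $4$, and so does the general fibre over the space of tuples, if it is nonempty. Openness follows from semicontinuity of the fibre dimension. The last condition is treated in the same way, because $N\times(N-1)$ matrices drop rank in codimension $2$. The conditions on $J$ are clearly open and nonempty. In particular, general position at $q_0$ persists near $q_0$.

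\subsection{GF models as geodesic flows}
For a meromorphic function $f$, real on the real axis, consider
\begin{equation}\label{pair}
\HH=\sum_iv_i,\qquad v_i=e^{p_i}\prod_{j\ne i}f(q^i-q^j),
\end{equation}
on a box where all the factors are finite and nonzero. Set
\[
W(x)=\frac{f'(-x)}{f(-x)}-\frac{f'(x)}{f(x)},\qquad W_{ik}=W(q^i-q^k)\ \ (i\ne k),\qquad W_{ii}=0 .
\]
Then $\{v_i,v_k\}=W_{ik}v_iv_k$ and $\dot q^i=v_i$. This gives the geodesic equations $\ddot q^i=\sum_kW_{ik}\dot q^i\dot q^k$. The rational GF model has $f=1/x$ and $W=2/x$, and the hyperbolic one has $f=1/\sinh x$ and $W=2\coth x$. Their hierarchies are
\begin{equation}\label{hier}
\HH_l=\sum_i e_{l-1}(z_1,\dots,\widehat{z_i},\dots,z_N)\,v_i,\qquad l=1,\dots,N,
\end{equation}
where $e_m$ is the elementary symmetric polynomial, and $z_i=q^i$ or $z_i=e^{-2q^i}$ respectively.

\subsection{A lemma on polynomial matrices}
We use the following standard fact \cite[Proposition 2.2 and Theorem 3.8]{Har}. If $U$ is the complement in $\mathbb C^n$ of a Zariski closed set of codimension at least $r\ge2$, then
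\begin{equation}\label{van}
H^0(U,\mathcal O)=\mathbb C[y_1,\dots,y_n],\qquad H^i(U,\mathcal O)=0\quad(1\le i\le r-2).
\end{equation}
The complex in the next proof is a relative of the classical complexes for symmetric and exterior powers of a module \cite{Wey}. We check its exactness directly.

\begin{lemma}\label{key}
Let $A$ be an $N\times N$ matrix over $\mathbb C[y_1,\dots,y_n]$, and let $\Sigma\subset\mathbb C^n$ be the set where $\rank A\le N-2$. All matrices below are polynomial.
\begin{enumerate}
\item[(i)] If $\operatorname{codim}\Sigma\ge3$ and $AY+T\hat A^T=0$ with $T,Y$ symmetric, then for some $Z$
\[
T=ZA^T+AZ^T,\qquad Y=-\hat AZ-Z^T\hat A^T .
\]
\item[(ii)] If $\operatorname{codim}\Sigma\ge4$ and $XA^T$ is symmetric, then $X=AY+T\hat A^T$ for some symmetric $T,Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $U=\mathbb C^n\setminus\Sigma$, let $\mathcal M$, $\mathcal S$, $\mathcal A$ be the free sheaves of all, symmetric and skew matrices. Consider
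\begin{equation}\label{cx}
0\to\mathcal A\xrightarrow{\ \alpha\ }\mathcal M\xrightarrow{\ \beta\ }\mathcal S\oplus\mathcal S\xrightarrow{\ \mu\ }\mathcal M\xrightarrow{\ \nu\ }\mathcal A ,
\end{equation}
where
\begin{align*}
\alpha(E)&=AE,&\beta(Z)&=(ZA^T+AZ^T,\,-\hat AZ-Z^T\hat A^T),\\
\mu(T,Y)&=T\hat A^T+AY,&\nu(X)&=XA^T-AX^T .
\end{align*}
We claim that \eqref{cx} is exact. Near a point of $U$ some minor of order $N-1$ is invertible. Hence $A=PDR$ with $\det P=\det R=1$ and $D=\diag(1,\dots,1,J)$, and then $\hat A=R^{-1}\hat DP^{-1}$. The substitutions
\[
(E,Y)=R^{-1}(E_0,Y_0)R^{-T},\qquad (Z,X)=P(Z_0,X_0)R^{-T},\qquad T=PT_0P^T
\]
reduce the claim to the case $A=D$.

Write $D=\diag(\lambda_i)$ and $\hat D=\diag(\hat\lambda_i)$. The sequence splits into blocks indexed by $i\le j$. For $i=j$ the nonzero maps are
\[
z\mapsto 2z(\lambda_i,-\hat\lambda_i),\qquad (t,u)\mapsto\hat\lambda_it+\lambda_iu .
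\]
This block is exact because one of $\lambda_i,\hat\lambda_i$ equals $1$. For $i<j$ we have $\lambda_i=1$ and $\hat\lambda_i=\lambda_j\hat\lambda_j$, and the four maps are
\begin{align*}
w&\mapsto w(1,-\lambda_j),&(z,z')&\mapsto(\lambda_jz+z')(1,-\hat\lambda_j),\\
(t,u)&\mapsto(\hat\lambda_jt+u)(1,\lambda_j),&(x,x')&\mapsto\lambda_jx-x' .
\end{align*}
The kernel of each is the image of the preceding one, and the first is injective. This proves the claim.

With $\mathcal I=\operatorname{im}\beta=\ker\mu$, we obtain short exact sequences
\[
0\to\mathcal A\to\mathcal M\to\mathcal I\to0,\qquad 0\to\mathcal I\to\mathcal S\oplus\mathcal S\to\ker\nu\to0 .
\]
In case (i), $H^1(U,\mathcal A)=0$ by \eqref{van}, so every section of $\mathcal I$ lifts to $\mathcal M$. In case (ii), $H^1(U,\mathcal M)=H^2(U,\mathcal A)=0$. Thus $H^1(U,\mathcal I)=0$, and every section of $\ker\nu$ lifts to $\mathcal S\oplus\mathcal S$. The lifts are polynomial by \eqref{van}.
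\end{proof}

\section{Compatible geodesic flows}\label{s3}
\textbf{Hamiltonians linear in the exponentials}: Fix $\epsilon\ne0$. We say that $K_1,\dots,K_N$ form a \emph{St\"ackel family of exponent $\epsilon$} if
\begin{equation}\label{St}
e^{\epsilon(p_j-\partial_jF)}=\sum_aS_{ja}(q^j)K_a,\qquad j=1,\dots,N,
\end{equation}
for a function $F(q)$ and an invertible matrix $S$ whose $j$th row depends only on $q^j$. That such families commute is the usual principle of separation of variables; see, for example, \cite{ER}. We need the converse as well.

\begin{proposition}
Let $K_a=\sum_jk_{aj}(q)e^{\epsilon p_j}$ with $\det k\ne0$. The $K_a$ commute if and only if they form a St\"ackel family of exponent $\epsilon$.
\end{proposition}

\begin{proof}
Let $\Theta_j$ be the rows of $k^{-1}$. The level set $K=\kappa$ is the graph $p_j=\epsilon^{-1}\log(\Theta_j\cdot\kappa)$. The $K_a$ commute exactly when these graphs are Lagrangian, that is, when
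\[
(\Theta_m\cdot\kappa)(\partial_m\Theta_j\cdot\kappa)=(\Theta_j\cdot\kappa)(\partial_j\Theta_m\cdot\kappa),\qquad j\ne m,
\]
for an open set of $\kappa$. The linear forms $\Theta_j\cdot\kappa$ and $\Theta_m\cdot\kappa$ are not proportional. So this means $\partial_m\Theta_j=\beta_{jm}\Theta_j$ with $\beta_{jm}=\beta_{mj}$.

Put $\phi_j=|\Theta_j|$. Then $S_j=\Theta_j/\phi_j$ depends only on $q^j$, and $\partial_m\log\phi_j=\beta_{jm}$. The form $\sum_j\log\phi_j\,dq^j$ is therefore closed. Writing it as $\epsilon\,dF$ gives \eqref{St}. Conversely, the graphs defined by \eqref{St} are Lagrangian, since $p_j-\partial_jF$ depends only on $q^j$ on each of them.
\end{proof}

\noindent\textbf{Diagonal metrics}: Pointwise independence of the metrics need not be assumed. The following is the counterpart, for exponential momenta, of the theorem of Agafonov and Matveev \cite{AM}.

\begin{theorem}\label{t1}
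Let $\HH_l=\sum_ig_l^{ii}e^{p_i}$, $l=1,\dots,n$, satisfy \eqref{GC} pairwise. Suppose that $g_1$ is nondegenerate and that the $\HH_l$ are linearly independent over $\mathbb R$ on every open set. Then the matrix $(g_l^{ii})$ has rank $n$ on an open dense set, so $n\le N$. If $n=N$, the $\HH_l$ form a St\"ackel family of exponent $1$ near each point of that set.
\end{theorem}

\begin{proof}
Otherwise the rank is a constant $r<n$ on some open set. After shrinking it and relabelling $\HH_2,\dots,\HH_n$, the first $r$ rows are independent and $\HH_{r+1}=\sum_{l\le r}c_l(q)\HH_l$. The vectors $G_i=(g_1^{ii},\dots,g_r^{ii})$ are nonzero and span $\mathbb R^r$. Put $u_{ik}=\partial_ic\cdot G_k$. For $m\le r$,
\[
0=\{\HH_{r+1},\HH_m\}=\sum_{i,k}g_m^{ii}\,u_{ik}\,e^{p_i+p_k},
\]
so $u_{ik}G_i+u_{ki}G_k=0$. Taking $k=i$ gives $u_{ii}=0$, and hence $u_{ik}=0$ whenever $G_k$ is parallel to $G_i$. If $G_k$ is not parallel to $G_i$, the same relation gives $u_{ik}=0$ directly. Thus $\partial_ic=0$ for all $i$, contradicting independence over $\mathbb R$. The last assertion follows from the Proposition.
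\end{proof}

\noindent\emph{The rational case}: By Lagrange interpolation, \eqref{hier} is equivalent to
\[
e^{p_j}=\sum_l(-1)^{l-1}(q^j)^{N-l}\HH_l .
\]

\noindent\emph{The hyperbolic case}: Since $\sinh(q^i-q^j)=\frac12e^{q^i+q^j}(z_j-z_i)$, the same interpolation gives
\[
e^{p_j-\partial_jF}=\left(-\tfrac12\right)^{N-1}\sum_l(-1)^{l-1}z_j^{N-l}\HH_l,\qquad
F=\frac{N-2}2\sum_i(q^i)^2+\frac12\Big(\sum_iq^i\Big)^2 .
\]
Both have the form \eqref{St}. This recovers \eqref{GC} for every pair of GF metrics and every $N$.

\bigskip
\noindent\textbf{Metrics in general position}: We now allow all the entries $g_l^{ij}$ to be nonzero.

\begin{theorem}\label{t2}
Let $N\ge4$, and let $g_1,\dots,g_N$ be in strong general position at $q_0$. They satisfy \eqref{GC} pairwise near $q_0$ if and only if, near $q_0$,
\begin{equation}\label{QK}
\HH_l=Q_l(K_1,\dots,K_N),
\end{equation}
where the $Q_l$ are quadratic forms with constant coefficients and the $K_a$ form a St\"ackel family of exponent $1/2$.
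\end{theorem}

In terms of the metrics, the general solution is therefore
\[
g_l^{ij}=e^{-(\partial_iF+\partial_jF)/2}\sum_{a,b}Q_l^{ab}\,(S^{-1})_{ai}(S^{-1})_{bj}.
\]

\begin{proof}
Sufficiency follows from the Proposition. For necessity, fix $q$ near $q_0$. By \eqref{sym} and Lemma~\ref{key}(ii),
\begin{equation}\label{dec}
X\Pi=AY+T\hat A^T
\end{equation}
with $T,Y$ symmetric. The left side is cubic in $\pi$, and $\hat A$ has degree $N-1$. Taking homogeneous parts, we may assume that $Y$ is quadratic and that $T$ has degree $4-N$.

\emph{Step 1: $T=0$.} This is immediate for $N\ge5$. Let $N=4$, so that $T$ is constant. In this step restrict all polynomials to $\pi_1=0$, where $J$ is still nonzero. Put $G=\hat AT\hat A^T$. Multiplying \eqref{dec} on the left by $\hat A$ and taking the $(1,1)$ entry gives $G_{11}=-JY_{11}$. By Jacobi's identity, all $2\times2$ minors of $\hat A$ are divisible by $J$. Therefore
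\[
\hat A_{1m}^2\,G_{ij}\equiv\hat A_{im}\hat A_{jm}\,G_{11}\equiv0\pmod J\qquad\text{for all }i,j,m .
\]
The $\hat A_{1m}$ have no common factor, so $G=JR$ for a symmetric polynomial matrix $R$. Multiplying on the left by $A$ and cancelling $J$ gives $T\hat A^T=AR$.

The restricted matrix $A$ depends on three variables and has rank at most $2$ only at the origin. Lemma~\ref{key}(i) now gives $T=ZA^T+AZ^T$. Since $A$ vanishes at the origin and $T$ is constant, $T=0$.

\emph{Step 2: a flat connection.} We now have $\hat AX\Pi=JY$. As $\pi_k$ does not divide $J$, it divides the $k$th column of $Y$. Hence $X=AL$, with $L=Y\Pi^{-1}$ linear in $\pi$. The linear map $L\mapsto AL$ is injective, real and smooth in $q$, so $L$ is real and smooth in $q$. The equation $X=AL$ says that the vector fields
\[
D_k=\partial_k-\sum_jL_{jk}\frac{\partial}{\partial\pi_j}
\]
annihilate every $\HH_l$. So does $[D_k,D_m]=\sum_j\xi_j\,\partial/\partial\pi_j$. Thus $A\xi=0$, and $\xi=0$.

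The $D_k$ therefore define a flat linear connection. There are functions $K_a$, linear in $\pi$, with $D_kK_a=0$ and $K_a(q_0,\pi)=\pi_a$. In the coordinates $(q,K)$ the $D_k$ are the derivatives with respect to $q^k$. This proves \eqref{QK} with $Q_l=\HH_l(q_0,\cdot)$.

\emph{Step 3: the $K_a$ commute.} With $B=(\partial Q_l/\partial K_a)$, the chain rule gives
\[
0=\big(\{\HH_l,\HH_s\}\big)=B\,\big(\{K_a,K_b\}\big)\,B^T .
\]
Since $\det B=J(q_0,K)$ is a nonzero polynomial, $\{K_a,K_b\}=0$. The Proposition completes the proof.
\end{proof}

\noindent\emph{Three particles}: Theorem~\ref{t2} is false for $N=3$. Put $b_k=e^{q^k}$ and
\[
\HH_1=\pi_1^2+b_1\pi_2\pi_3,\qquad\HH_2=\pi_2^2+b_2\pi_1\pi_3,\qquad\HH_3=\pi_3^2+b_3\pi_1\pi_2 .
\]
Each term of $\HH_l$ commutes with each term of $\HH_s$ for $l\ne s$. For the products of off-diagonal terms this is the identity
\[
\left\{q^1+\tfrac12(p_2+p_3),\ q^2+\tfrac12(p_1+p_3)\right\}=0 .
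\]

The system is in strong general position wherever $b_1b_2b_3\ne8$. Indeed, for $\{i,j,k\}=\{1,2,3\}$ the principal $2\times2$ minors of $A$ are $4\pi_i\pi_j-b_ib_j\pi_k^2$. They have a common nonzero root only if $b_1b_2b_3=8$. The coefficient of $\pi_k^3$ in $J$ is $-2b_ib_j\ne0$. On $\pi_1=0$ the three relevant cofactors are nonzero multiples of $\pi_2\pi_3$, $\pi_3^2$ and $\pi_2^2$.

On the other hand,
\[
\det\Big(\sum_lt_lg_l\Big)=\Big(1+\tfrac14b_1b_2b_3\Big)t_1t_2t_3-\tfrac14\sum_kb_k^2t_k^3 .
\]
Under \eqref{QK} this would be a function of $q$ times a fixed cubic in $t$, which it is not.

\bigskip
\noindent\textbf{Pair interactions}: It is remarked in \cite{PY} that the higher Ruijsenaars--Schneider (RS) flows fall outside the compatibility test. The next theorem shows that no other choice of second metric could work, and that the GF models are singled out by the test.

\begin{theorem}\label{t3}
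Let $N\ge4$ and $W\not\equiv0$. The metric of \eqref{pair} is compatible with some metric other than its own constant multiples if and only if
\[
W=2/x\qquad\text{or}\qquad W=2\gamma\coth\gamma x\quad(\gamma^2\in\mathbb R\setminus\{0\}).
\]
In these cases let $V$ be the span of $1,x,x^2$ or of $1,e^{2\gamma x},e^{-2\gamma x}$, respectively. The compatible metrics are exactly those of
\[
K=\sum_iP(q^1,\dots,\widehat{q^i},\dots,q^N)\,v_i ,
\]
where $P$ is real, symmetric, and belongs to $V$ in each variable. They form a space of dimension $N(N+1)/2$.
\end{theorem}

\begin{proof}
Any quadratic form in $\pi$ can be written as $K=\sum_i\rho_iv_i+\sum_{i<k}\sigma_{ik}|v_iv_k|^{1/2}$. Comparing monomials in $\{K,\HH\}=0$ gives
\begin{gather}
\partial_m\sigma_{ik}=-\tfrac12(W_{im}+W_{km})\sigma_{ik},\label{off}\\
\partial_i\rho_i=0,\qquad\partial_k\rho_i+\partial_i\rho_k=W_{ik}(\rho_k-\rho_i).\label{kill}
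\end{gather}
Where $\sigma_{ik}\ne0$, take $m\ne i,k$ and compare the two mixed derivatives of $\log|\sigma_{ik}|$ in $q^i$ and $q^m$. By \eqref{off} we get $W'(q^i-q^m)=0$ on an open set. This is impossible for a nonzero odd meromorphic $W$. So $K$ is diagonal.

If all the $\rho_i$ coincide, they are constant by \eqref{kill}. Otherwise some $u=\rho_k-\rho_i$ is not identically zero. Freeze the variables other than $q^i,q^k$. By \eqref{kill},
\[
(\partial_i-\partial_k)u=W_{ik}u,\qquad\partial_i\partial_ku=0 .
\]
The first equation gives $u=a(q^i-q^k)\,b(q^i+q^k)$ with $2a'/a=W$, and the second gives $a''b=ab''$. Hence $a''=\gamma^2a$ for a real constant $\gamma^2$. As $W$ is odd, $a$ is even or odd. Up to a constant factor, $a$ is $x$, $\sinh\gamma x$ or $\cosh\gamma x$. For every pair $i\ne k$ we then have $b''=\gamma^2b$.

Let $\phi_0=1,\phi_+,\phi_-$ be the stated basis of $V$, using the exponential basis for $\cosh$ as well. Define $\tau\phi_r=w_r\phi_r$, where $w_0=1$, and $w_\pm=1$ in the first two cases and $w_\pm=-1$ in the third. Multiplying out $ab$ shows that \eqref{kill} is equivalent to
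\begin{equation}\label{swap}
\rho_k=\phi(q^i),\qquad\rho_i=(\tau\phi)(q^k)
\end{equation}
for each pair $i\ne k$, with some $\phi\in V$ depending on the remaining variables.

For distinct $i,k\ne1$, write $\rho_1=\sum_{r,s}c_{rs}\phi_r(q^i)\phi_s(q^k)$. Applying \eqref{swap} to the pairs $(1,i)$, $(i,k)$ and $(k,1)$ in turn returns us to $\rho_1$, and gives
\[
c_{sr}=w_s\,c_{rs}.
\]
In the first two cases this says that $\rho_1$ is symmetric, and \eqref{swap} gives the stated form of $K$. Conversely, every symmetric $P$ satisfies \eqref{swap}. The dimension is $\dim S^{N-1}V=N(N+1)/2$.

In the third case $c_{rs}$ can be nonzero only for $(r,s)=(0,0)$, $(+,-)$ or $(-,+)$. This applies to every two of the $N-1\ge3$ variables of $\rho_1$, so only the constant term survives. By \eqref{swap}, $K$ is then a constant multiple of $\HH$.
\end{proof}

The functions $W$ in Theorem~\ref{t3} have residue $2$ at every pole. The RS interactions, such as $W=2/x-1/(x+\mu)-1/(x-\mu)$ with $\mu\ne0$, have poles of negative residue and are excluded.

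\section{Geometrical interpretation}\label{s4}
We turn to canonical momenta, for which the coefficients of the $\HH_l$ are symmetric tensors and general position is independent of coordinates. The interpretation in \cite[Section 4]{PY} uses one connection for which all the metrics are parallel. Involution alone does not provide such a connection, as the example on $SO(3)$ below shows. In general position and for $N\ge4$, however, it exists and is flat.

\begin{theorem}\label{t4}
Let $N\ge4$. Let $\HH_1,\dots,\HH_N$ be Poisson commuting homogeneous polynomials in $p$, of degrees $2\le d_1\le\dots\le d_N$, in general position at $q_0$. Then there are coordinates near $q_0$ in which $\HH_1,\dots,\HH_{N-1}$ have constant coefficients. If
\begin{equation}\label{deg}
d_N<\sum_{l<N}(d_l-1),
\end{equation}
then $\HH_N$ has constant coefficients in the same coordinates. Inequality \eqref{deg} holds whenever all the degrees are equal.
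\end{theorem}

\begin{proof}
Put $m_l=d_l-1\ge1$ and $m=\sum_lm_l$. The entries $A_{lk}$, $X_{lk}$ and $\hat A_{kl}$ have degrees $m_l$, $m_l+1$ and $m-m_l\ge3$. By \eqref{sym} and Lemma~\ref{key}(ii), at each $q$ near $q_0$ we have $X=AY+T\hat A^T$ with $T,Y$ symmetric. Taking homogeneous parts, we may assume that $Y$ is linear and that $T_{ls}$ has degree $m_l+m_s+1-m$.

For $l\ne s$ this degree is at most $3-N<0$. For $l=s<N$ it is also negative, since $m_l\le m_N$. So only $t=T_{NN}$ can be nonzero, and its degree is $d_N-\sum_{l<N}m_l$. Writing $\ee$ for the last standard basis vector and $c=\hat A\ee$, we obtain
\begin{equation}\label{Yt}
X=AY+t\,\ee c^T,
\end{equation}
with $t=0$ if \eqref{deg} holds.

The pair $(Y,t)$ is unique. Indeed, if the right side of \eqref{Yt} is zero, Lemma~\ref{key}(i) shows that $Y$ vanishes to order at least $3$ at $p=0$. Then $Y=0$, and so $t=0$. As in Theorem~\ref{t2}, uniqueness implies that $Y$ is real and smooth in $q$.

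Write $Y_{jk}=-\sum_n\Gamma^n_{jk}p_n$. Since $Y$ is symmetric, the $\Gamma^n_{jk}$ define a torsion-free connection $\nabla$. Its horizontal lifts to the cotangent bundle are
\[
D_k=\partial_k-\sum_jY_{jk}\frac{\partial}{\partial p_j}.
\]
By \eqref{Yt} they annihilate $\HH_1,\dots,\HH_{N-1}$, and also $\HH_N$ if \eqref{deg} holds. In other words, these tensors are parallel.

The curvature of $\nabla$ is given by $[D_i,D_k]=\sum_j\xi_j\,\partial/\partial p_j$, with $\xi$ linear in $p$. This field annihilates the parallel Hamiltonians, so $A\xi=h\,\ee$ for a polynomial $h$. If \eqref{deg} holds, then $h=0$ and hence $\xi=0$. If it fails, then $d_N\ge N-1\ge3$. The matrix $(\ee\xi^T)A^T=h\,\ee\ee^T$ is symmetric, so Lemma~\ref{key}(ii) gives
\[
\ee\xi^T=AY'+T'\hat A^T .
\]
The last row on the right vanishes to order at least $2$ at $p=0$, whereas $\xi$ is linear. Again $\xi=0$.

Thus $\nabla$ is flat and torsion-free. In its affine coordinates, parallel tensors have constant coefficients.
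\end{proof}

\begin{corollary}
Let $(\mathcal M,g)$ be a connected pseudo-Riemannian manifold of dimension $N\ge4$. Suppose its geodesic flow has $N$ commuting homogeneous polynomial integrals of degrees at least two, including the Hamiltonian, which are in general position at one point. Then $g$ is flat near that point. If \eqref{deg} holds, in particular if all the integrals are quadratic, then $g$ is flat and the integrals are parallel on all of $\mathcal M$.
\end{corollary}

\begin{proof}
Take the Hamiltonian as $\HH_1$. Then $\nabla$ is the Levi-Civita connection of $g$, which proves the local statement. Assume \eqref{deg}. On the open set of points in general position, $g$ is flat and all the integrals are parallel. Suppose a path starting in this set leaves it. By continuity, the tensors at the first exit point are parallel transports of the initial ones. General position is invariant under linear changes of $p$, so the exit point belongs to the set. This is a contradiction.
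\end{proof}

So, under \eqref{deg}, the consistency of the flows is that of straight lines in affine coordinates:
\[
x(t_1,\dots,t_N)=x(0)+\sum_lt_l\,\frac{\partial\HH_l}{\partial p},\qquad p=\text{const}.
\]
The Corollary also gives a purely algebraic obstruction to integrability. At any point where the curvature is nonzero, either $J\equiv0$ or $\partial\HH/\partial p$ drops rank by at least two on a set of codimension at most three. St\"ackel systems are consistent with this, since their rank drops by at least two on $p_1=p_2=0$.

\bigskip
\noindent\emph{The dimension bound is sharp}: On $T^*SO(3)$ let $M$ and $M'$ be the momenta of the left- and right-invariant frames that agree at the identity. Then $\{M_a,M'_b\}=0$ and $|M|^2=|M'|^2$. For any quadratic forms $Q_2,Q_3$, the functions
\[
\HH_1=|M|^2,\qquad\HH_2=Q_2(M),\qquad\HH_3=Q_3(M')
\]
commute, as for the Euler top. At the identity they realise, up to a change of basis, every triple of quadratic forms whose first member is positive definite. This includes triples in general position. Yet $\HH_1$ has constant positive curvature, and $\HH_2$ is not parallel unless it is a multiple of $\HH_1$.

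\bigskip
\noindent\emph{The degree bound is sharp}: Suppose that \eqref{deg} fails. Take $Q_1(p),\dots,Q_N(p)$ in general position, and a nonzero homogeneous polynomial $t(p)$ of degree $d_N-\sum_{l<N}m_l$. The vector $c=\hat A\ee$ depends only on $Q_1,\dots,Q_{N-1}$. Put
\[
\HH_l=Q_l\quad(l<N),\qquad\HH_N=Q_N+t\sum_kq^kc_k .
\]
These commute because $(Ac)_l=0$ for $l<N$, and they are in general position at $q=0$. Here \eqref{Yt} holds with $Y=0$ and $t\ne0$. By uniqueness, no torsion-free connection makes all of them parallel, so no coordinates make all of them constant.

\section{Conclusion}\label{s5}
We have solved the geodesic compatibility condition of \cite{PY} for diagonal metrics and, when $N\ge4$, for metrics in strong general position. In the first case the Hamiltonians form a St\"ackel family. In the second they are constant quadratic forms in such a family. Among nonzero pair interactions with $N\ge4$, a single additional compatible metric forces the GF equations, and all such metrics have been listed. For canonical momenta and $N\ge4$, general position at one point forces flatness. This covers the generic case, which the classifications with commuting Killing tensors \cite{KM,AM,BKM} do not reach.

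We have not classified the non-diagonal families that fail to be in general position, nor the non-diagonal families with $N\le3$. The two three-dimensional examples above show that the latter include solutions of a different kind.

\begin{thebibliography}{99}
\bibitem{PY} W. Piensuk and S. Yoo-Kong, Geodesic compatibility: goldfish systems, arXiv:2003.08243.
\bibitem{Cal} F. Calogero, The neatest many-body problem amenable to exact treatments (a ``goldfish''?), Physica D 152--153 (2001) 78--84.
\bibitem{ABHL} J. Arnlind, M. Bordemann, J. Hoppe and C. Lee, Goldfish geodesics and Hamiltonian reduction of matrix dynamics, arXiv:math-ph/0702091.
\bibitem{Gal} A. Galajinsky, Ruijsenaars--Schneider three-body models with $N=2$ supersymmetry, arXiv:1802.08011.
\bibitem{Sur} Yu. B. Suris, Time discretization of F. Calogero's ``goldfish'' system, J. Nonlinear Math. Phys. 12, Suppl. 1 (2005) 633--647.
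\bibitem{Ley} F. Leyvraz, An approach for obtaining integrable Hamiltonians from Poisson-commuting polynomial families, arXiv:1710.01750.
\bibitem{Eis} L. P. Eisenhart, Separable systems of St\"ackel, Ann. of Math. 35 (1934) 284--305.
\bibitem{KM} E. G. Kalnins and W. Miller, Killing tensors and variable separation for Hamilton--Jacobi and Helmholtz equations, SIAM J. Math. Anal. 11 (1980) 1011--1026.
\bibitem{AM} S. I. Agafonov and V. S. Matveev, Integrable geodesic flows with simultaneously diagonalisable quadratic integrals, arXiv:2403.14319.
\bibitem{BKM} A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev, Duality of operator Frobenius algebras and solution of Eisenhart--St\"ackel problem in the non-diagonal case, arXiv:2604.03195.
\bibitem{Hit} N. Hitchin, Multiplicity algebras for rank 2 bundles on curves of small genus, arXiv:2203.03424.
\bibitem{KrM} B. Kruglikov and V. S. Matveev, The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta, Nonlinearity 29 (2016) 1755--1768.
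\bibitem{Har} R. Hartshorne, \emph{Local Cohomology}, Lecture Notes in Mathematics 41, Springer, 1967.
\bibitem{Wey} J. Weyman, Resolutions of the exterior and symmetric powers of a module, J. Algebra 58 (1979) 333--341.
\bibitem{ER} B. Enriquez and V. Rubtsov, Commuting families in skew fields and quantization of Beauville's fibration, Duke Math. J. 119 (2003) 197--219.
\end{thebibliography}
\end{document}
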